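\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}
\newcommand{\hf}{\tfrac12}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The range of Gaussian tails for $L$-functions]{The range of Gaussian tails for joint values\\ of $L$-functions on the critical line}
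\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inoue and Li obtained Gaussian asymptotics for the joint tails of logarithms of $L$-functions up to $(\log\log T)^{1/10}$ standard deviations, and conjectured the range $o(\sqrt{\log\log T})$. We show that their hypotheses give the range $o((\log\log T)^{1/6})$ and, using a zero-free half-plane for $\zeta(s)$, that they give no more. For Dirichlet $L$-functions and $L$-functions of newforms we prove the conjectured range unconditionally for large values of the moduli and for the arguments. We also find the order of magnitude of the small moments of the minimum of these $L$-functions.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Selberg \cite{Se} proved that $\log|\zeta(\frac12+it)|$ is asymptotically normal, and Bombieri and Hejhal \cite{BH} proved that the logarithms of distinct $L$-functions are asymptotically independent. Put $\Phi(V)=\int_V^\infty e^{-u^2/2}\,du/\sqrt{2\pi}$. Under suitable hypotheses on $F_1,\dots,F_r$, and for fixed $V_j$, one has
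\begin{equation}\label{clt}
\frac1T\meas\bigg\{t\in[T,2T]:\frac{\log|F_j(\frac12+it)|}{\sqrt{\frac12n_{F_j}\log\log T}}>V_j\ \ (1\le j\le r)\bigg\}\sim\prod_{j=1}^r\Phi(V_j).
\end{equation}
We ask how fast the $V_j$ may grow. For $\zeta(s)$, Radziwi{\l}{\l} \cite{Ra} reached $(\log\log T)^{1/10-\varepsilon}$ and conjectured the range $o(\sqrt{\log\log T})$. Inoue and Li \cite[Theorem 2.1]{IL} reached $(\log\log T)^{1/10}$ for tuples in a general class, under a set of hypotheses $\mathscr A$. They had one-sided bounds up to $(\log\log T)^{1/6}$, and made the same conjecture for tuples.

For $\zeta(s)$ more is now known. Arguin and Bailey \cite{AB} and Arguin and Creighton \cite{AC} gave upper and lower bounds of Gaussian order when $V\asymp\sqrt{\log\log T}$. Hagen and Heap \cite{HH} recently proved Radziwi{\l}{\l}'s conjecture. Tails of the argument are studied in \cite{Do,Hu}. For several $L$-functions, Hagen \cite{Ha} obtained sharp bounds for moments of products.

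We determine the range of \eqref{clt} under $\mathscr A$: it is $o((\log\log T)^{1/6})$ (Theorems \ref{thmA} and \ref{thmB}). So the conjecture of Inoue and Li is false in the generality in which it was made. We then show that a weighted zero density estimate restores the conjectured range for upper tails, and we prove this estimate in degrees one and two (Theorems \ref{thmC} and \ref{thmW}). This gives the following result.

\begin{theorem}\label{thmI}
Let $F_1,\dots,F_r$ be distinct $L$-functions, each attached to a primitive Dirichlet character or to a holomorphic or Maa{\ss} newform with trivial nebentypus. There is $a>0$ such that, for $\max_j|V_j|\le a\sqrt{\log\log T}$, the left-hand side of \eqref{clt} (with $n_{F_j}=1$) equals
\[
\Big(1+O\Big(\frac{1+\max_j|V_j|}{\sqrt{\log\log T}}\Big)\Big)\prod_{j=1}^r\Phi(V_j).
\]
Moreover, for fixed $0<k\le a$,
\begin{equation}\label{minmom}
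\int_T^{2T}\min_{1\le j\le r}|F_j(\hf+it)|^{2k}\,dt\asymp\frac{T(\log T)^{k^2/r}}{(\log\log T)^{(r-1)/2}}.
\end{equation}
The lower bound holds for every $k>0$. So does the upper bound if the $F_j$ satisfy the Riemann Hypothesis (RH).
\end{theorem}

\begin{remark}
For $r=1$ and $F_1=\zeta$, the first assertion is the theorem of Hagen and Heap with an error term. In \cite[Theorem 1.1]{IL} the integral \eqref{minmom} is bounded by $T(\log T)^{k^2/r+Bk^3}$ for Dirichlet $L$-functions. The order \eqref{minmom} is the one predicted in \cite[Remark 2.8]{IL}.
\end{remark}

\subsection{Proof sketch and outline of the paper}
We compare $\log F_j$ with a sum over primes that is cut off at the first block of primes whose contribution is atypical. The blocks are those of Harper \cite{Har} and Radziwi{\l}{\l}--Soundararajan \cite{RS}. We localize the prime sum by a short Dirichlet polynomial, following Arguin--Bourgade--Radziwi{\l}{\l} \cite{ABR}. Our majorant, and the way we localize its error, are close to \cite[Lemmas 2, 3 and 6]{HH}.

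The main additional input is that Selberg's approximation to $\log F$ stays accurate under the weight $|A(t)|^2$ for \emph{every} short Dirichlet polynomial $A$. We may then condition on the prime sums of all the other functions at no cost. An unweighted density estimate cannot give this, because it allows zeros off the line to lie exactly where the prime sum is large. We construct a function whose zeros do so.

Section \ref{secR} states the results. Section \ref{secL} treats the approximation of $\log F$, and Section \ref{secD} the prime sums. Section \ref{secP} proves the distribution and moment theorems, Section \ref{secW} the weighted density estimate, and Section \ref{secX} gives the counterexample. Section \ref{secF} lists what remains open.

\section{\textbf{Definitions and Results}}\label{secR}

As in \cite{IL}, $\mathcal S^\dagger$ is the class of functions $F$ with the following properties.
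\begin{itemize}
\item[(S1)] $F(s)=\sum a_F(n)n^{-s}$, with absolute convergence for $\s>1$.
\item[(S2)] $(s-1)^mF(s)$ is entire of finite order for some $m\ge0$.
\item[(S3)] $\gamma(s)F(s)=\omega\,\overline{\gamma(1-\bar s)F(1-\bar s)}$, where $|\omega|=1$ and $\gamma(s)=Q^s\prod_i\Gamma(\lambda_is+\mu_i)$ with $Q,\lambda_i>0$ and $\Re\mu_i\ge-\frac12$.
\item[(S4)] $\log F(s)=\sum b_F(n)n^{-s}$, where $b_F$ is supported on prime powers and $b_F(n)\ll n^\vartheta$ for some $\vartheta<\frac12$.
\item[(S5)] $\sum_p|b_F(p^\nu)\log p^\nu|^2p^{-\nu}<\infty$ for each $\nu\ge2$.
\end{itemize}
Tuples $\bm F\in(\mathcal S^\dagger)^r$ and $\bm\theta\in\RR^r$ satisfy assumption $\mathscr A$ if the following hold.
\begin{itemize}
\item[(A1)] $\sum_{p\le x}a_{F_i}(p)\overline{a_{F_j}(p)}/p$ is $n_j\log\log x+O(1)$, with $n_j=n_{F_j}>0$, if $F_i=F_j$, and is $O(1)$ otherwise.
\item[(A2)] If $F_i=F_j$ with $i\ne j$, then $\theta_i-\theta_j\equiv\frac\pi2\pmod\pi$.
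\item[(A3)] For some $\kappa>0$, each $F_j$ has $O(T^{1-\kappa(\s-1/2)}\log T)$ zeros $\beta+i\gamma$ with $\beta\ge\s$ and $0\le\gamma\le T$, uniformly for $\frac12\le\s\le1$.
\end{itemize}

By a \emph{Dirichlet polynomial} we mean a finite sum $A(t)=\sum a(q)q^{-it}$ over positive rationals $q$. Its \emph{length} is the largest $mn$ such that $q=m/n$, in lowest terms, occurs. We put $\|A\|^2=\sum|a(q)|^2$. Let $\mathscr Z_F(\s)$ be the union of the intervals $|t-\gamma|\le1/\log T$ over the zeros of $F$ with $\beta\ge\s$ and $T/2\le\gamma\le3T$. Assumption $\mathscr A^*$ consists of (A1), (A2) and
\begin{itemize}
\item[(A4)] For some $\delta,\kappa>0$, each $F=F_j$ satisfies
\[
\int_{\mathscr Z_F(\s)}|A(t)|^2\,dt\ll T^{1-\kappa(\s-1/2)}\|A\|^2,
\]
uniformly for $\frac12\le\s\le1$ and all $A$ of length at most $T^\delta$.
\end{itemize}
The case $A=1$ of (A4) follows from (A3), and all of (A4) follows from RH.

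We write $\LL=\log\log T$, and $\PP$, $\EE$ for normalized Lebesgue measure on $[T,2T]$ and its mean. Inequalities between vectors are coordinatewise, and $\|x\|=\max_j|x_j|$. Put $\Phi(V)=\prod_j\Phi(V_j)$ for $V\in\RR^r$, and
\[
Y_j(t)=\Re e^{-i\theta_j}\log F_j(\hf+it),\qquad
\mu_T(V)=\PP\Big(Y_j>V_j\sqrt{n_j\LL/2}\ \text{ for all }j\Big).
\]
Throughout, $T$ is large. The positive constants $a,c,C$ and the implied constants may depend on $\bm F$, and on $K$ or a fixed exponent $k$ where these occur.

\subsection{Results for large deviations}

\begin{theorem}\label{thmA}
Assume $\mathscr A$. There is $a>0$ such that, for $V\in\RR^r$ with $\|V\|\le a\LL^{1/6}$,
\[
\mu_T(V)=\Big(1+O\Big(\frac{(1+\|V\|)(\|V\|^2+\log\LL)}{\sqrt\LL}\Big)\Big)\Phi(V).
\]
\end{theorem}

In \cite[Theorem 2.1]{IL} the factor $\|V\|^2+\log\LL$ is essentially squared, and there is a further error term depending on $\vartheta$. The next theorem shows that our range and the term $\|V\|^3/\sqrt\LL$ are optimal.

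\begin{theorem}\label{thmB}
Suppose that $\zeta(s)\ne0$ for $\s>\Theta$, for some $\Theta<1$. Then there are $F\in\mathcal S^\dagger$, satisfying $\mathscr A$ with $r=1$, $\theta_1=0$, $n_F=1$, and $a>0$ such that
\[
\mu_T(V)\ge\exp\big(aV^3/\sqrt\LL\big)\,\Phi(V)\qquad(\log\LL\le V\le a\sqrt\LL).
\]
In particular $\mu_T(V)\not\sim\Phi(V)$ at $V=\varepsilon\LL^{1/6}$, for every fixed $\varepsilon>0$.
\end{theorem}

\begin{remark}
The hypothesis on $\zeta$ is proved, with $\Theta=7/8$, in the recent preprint \cite{OA}. We use it for no other theorem. The function $F$ is artificial. It satisfies all of Selberg's axioms, yet by Theorem \ref{thmC} it has zeros off the critical line. Taking $V=k\sqrt{2\LL}$ gives $\EE|F(\frac12+it)|^{2k}\gg(\log T)^{k^2+ck^3}$ for small $k$. So the term $Bk^3$ in \cite[Theorem 2.4]{IL} cannot be removed either.
\end{remark}

\begin{theorem}\label{thmC}
Assume $\mathscr A^*$. There is $a>0$ such that
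\[
\mu_T(V)=\Big(1+O\Big(\frac{1+\|V\|}{\sqrt\LL}\Big)\Big)\Phi(V),
\]
provided that $\|V\|\le a\sqrt\LL$, and that $V_j\le a\LL^{1/6}$ for those $j$ with $\cos\theta_j<0$.
\end{theorem}

\begin{theorem}\label{thmD}
Assume $\mathscr A^*$, fix $K\ge1$, and let $0\le V_j\le K\sqrt\LL$. Then $\mu_T(V)\gg\Phi(V)$. If all $\cos\theta_j\ge0$ and all $F_j$ satisfy RH, then also $\mu_T(V)\ll\Phi(V)$.
\end{theorem}

\begin{theorem}\label{thmW}
The $L$-functions of Theorem \ref{thmI} satisfy \textup{(A4)}.
\end{theorem}

\subsection{Moments of $L$-functions}

\begin{theorem}\label{thmM}
Assume $\mathscr A^*$ and put $h=\sum_j1/n_j$. For every fixed $k>0$,
\[
\EE\exp\Big(2k\min_jY_j\Big)\gg(\log T)^{k^2/h}\LL^{-(r-1)/2}.
\]
If all $\cos\theta_j\ge0$, the matching upper bound holds for sufficiently small $k$, and for every $k$ if the $F_j$ satisfy RH.
\end{theorem}

The functions in Theorem \ref{thmI} lie in $\mathcal S^\dagger$ and satisfy (A1) with $n_j=1$; see \cite[Section 2]{IL}. So Theorem \ref{thmI} follows from Theorems \ref{thmC}, \ref{thmW} and \ref{thmM}.

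\subsection{Results for Dirichlet polynomials}\label{secRD}
Fix $\delta\le1/10$, admissible in (A4) whenever that is assumed. For measurable $\cE\subset[T,2T]$ define
\[
\PP^*(\cE)=\sup_A\frac{\EE[|A|^2\one_\cE]}{\|A\|^2},
\]
where $A\ne0$ runs over Dirichlet polynomials of length at most $T^\delta$. This set function is monotone and subadditive, and $\PP\le\PP^*\ll1$ by \eqref{mv} below.

Fix an integer $\nu_0>2/(\frac12-\vartheta)$, with $\vartheta\ge0$ admissible for all $F_j$. Prime powers $p^\nu$ with $\nu>\nu_0$ contribute $O(1)$ to every sum below. Put
\[
\cP_F(t;X)=\sum_{p\le X}\sum_{\nu\le\nu_0}\frac{b_F(p^\nu)}{p^{\nu(1/2+it)}},\qquad
P(t;X)=\big(\Re e^{-i\theta_j}\cP_{F_j}(t;X)\big)_{j\le r}.
\]
Given a large parameter $u_0$, define for $\ell\ge0$
\[
u_\ell=2^\ell u_0,\qquad X_\ell=T^{1/u_\ell},\qquad P_\ell(t)=P(t;X_\ell)-P(t;X_{\ell+1}).
\]
Let $\tau(t)$ be the least $\ell\ge0$ such that $\|P_i(t)\|\le u_i^{3/5}$ for all $i\ge\ell$. The \emph{stopped sum} is $S(t)=P(t;X_{\tau(t)})$. For $k\in(0,\infty)^r$, $W\in\RR^r$ and $g:\RR^r\to\RR$, put
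\begin{gather*}
s_j^2=\frac{n_j}2\log\log X_0,\qquad \NN=\prod_j\frac{\exp(\frac12k_j^2s_j^2-k_jW_j)}{k_js_j},\\
\psi_j(x)=e^{-k_jx}\one_{x>0},\qquad \|g\|_*=\sum_{w\in\ZZ^r}\sup_{w+[0,1]^r}|g|.
\end{gather*}

\begin{proposition}\label{propD}
Assume \textup{(A1)} and \textup{(A2)}, and fix $K\ge1$. There are a constant $u_*$ and a Schwartz probability density $\phi$ such that the following hold uniformly for $u_*\le u_0\le\LL^2$ and $k\in(0,K]^r$.

\textup{(i)} For all $W$, $g$ and $\cE$,
\[
\EE\big[e^{k\cdot(S-W)}|g(S-W)|\one_\cE\big]\ll\PP^*(\cE)^{1/2}\|g\|_*\,k_1\cdots k_r\,\NN.
\]

\textup{(ii)} If $W_j=V_js_j$ with $V_j\ge0$, and $k_j=(1+V_j)/s_j$, then $\NN\asymp\Phi(V)$ and
\begin{gather}
\EE\Big[e^{k\cdot(S-W)}\prod_j(\phi*\psi_j)(S_j-W_j)\Big]=\Big(e^{O(\|k\|^2)}+O\Big(\frac{\|k\|}{u_0}+\frac1{\sqrt\LL}\Big)\Big)\Phi(V),\label{smooth}\\
\PP(S>W)=(1+O(\|k\|))\,\Phi(V).\label{sharp}
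\end{gather}
\end{proposition}

\section{\textbf{Approximate formulas for $L$-functions}}\label{secL}

\subsection{Sums over primes under a weight}
Let $\epsilon_p=\max_j\sum_{\nu\le\nu_0}|b_{F_j}(p^\nu)|p^{-\nu/2}$. By (S4), (S5) and (A1),
\begin{equation}\label{eps}
\epsilon_p\ll p^{\vartheta-1/2},\qquad\sum_{x<p\le x^2}\epsilon_p^2\ll1\quad(x\ge1),\qquad\sum_p\epsilon_p^3<\infty.
\end{equation}
The frequencies of a Dirichlet polynomial of length $N$ are $\gg N^{-2}$ apart. So the mean value theorem \cite{MV} gives
\begin{equation}\label{mv}
\EE|A|^2\asymp\|A\|^2\qquad\text{if $A$ has length at most $T^{1/3}$.}
\end{equation}
Let $\cX(p)$ be independent and uniform on the unit circle, extended multiplicatively to positive rationals. We write $\EX$ for the expectation after $q^{-it}$ is replaced by $\cX(q)$. Thus $\|A\|^2=\EX|A|^2$.

A \emph{prime polynomial} is a finite sum $\cC=\sum_p\sum_{1\le|\nu|\le\nu_0}c(p,\nu)p^{-i\nu t}$. For $X>1$ put
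\[
\mathfrak e_X(\cC)=\sum_{p,\nu}|c(p,\nu)|^2\max\Big(1,\frac{\log X}{\log p}\Big).
\]
The next lemma is an analogue of the bound for creation operators in terms of the number operator.

\begin{lemma}\label{lemC}
If $A$ has length at most $N$, and $\cC_1,\dots,\cC_m$ are prime polynomials with $\mathfrak e_X(\cC_i)\le E$, then
\[
\|\cC_1\cdots\cC_mA\|^2\le\Big(CE\Big(m+\frac{\log N}{\log X}\Big)\Big)^m\|A\|^2.
\]
\end{lemma}

\begin{proof}
Put $\omega(p)=\min(1,\log p/\log X)$ and $\omega(q)=\sum_{v_p(q)\ne0}\omega(p)$. On the support of $A$ we have $\omega(q)\le\log N/\log X$. Multiplication by a prime polynomial raises such a bound by at most $1$. So it suffices to prove $\|\cC A\|^2\le4(B+1)\mathfrak e_X(\cC)\|A\|^2$ when $A$ is supported on $\omega(q)\le B$ and $\cC=\sum_pc(p)p^{-i\nu t}$ involves a single $\nu$.

The coefficient of $\cC A$ at $q$ is $\sum_pc(p)a(qp^{-\nu})$, and we may assume $\omega(q)\le B+1$. By Cauchy--Schwarz, the terms with $v_p(q)\ne0$ have a sum whose square is at most
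\[
(B+1)\sum_p\frac{|c(p)|^2}{\omega(p)}|a(qp^{-\nu})|^2.
\]
In the other terms $v_p(qp^{-\nu})\ne0$, and the square of their sum is at most
\[
\mathfrak e_X(\cC)\sum_{p:\,v_p(qp^{-\nu})\ne0}\omega(p)|a(qp^{-\nu})|^2.
\]
Summed over $q$, each expression is at most $(B+1)\mathfrak e_X(\cC)\|A\|^2$.
\end{proof}

Taking $A=1$ and $X=2$ gives
\begin{equation}\label{gauss}
\EX|\cC|^{2m}\le\Big(Cm\sum|c(p,\nu)|^2\Big)^m.
\end{equation}
Next let $X=T^{1/u}$ with $u$ large, and let $\cC$ be supported on $p\le X^3$ with $\mathfrak e_X(\cC)\ll1$. Take $m=\lfloor u/20\nu_0\rfloor$. Lemma \ref{lemC} and \eqref{mv} give $\EE|\cC^mA|^2\ll(Cu)^m\|A\|^2$ for $A$ of length at most $T^\delta$. Hence
\begin{equation}\label{tail}
\PP^*(|\cC|>u^{3/5})\ll e^{-cu\log u}.
\end{equation}
By \eqref{eps} this applies to the coordinates of $P_\ell$, so
\begin{equation}\label{tau}
\PP^*(\tau\ge\ell)\ll e^{-cu_\ell\log u_\ell}\qquad(\ell\ge1).
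\end{equation}

\subsection{The contribution of the zeros}
We quote the following form of Selberg's formula \cite[Theorem 3.1 with $H=1$, and the proof of Lemma 3.11]{IL}.

\begin{lemma}\label{lemS}
Let $1\ne F\in\mathcal S^\dagger$, $3\le X\le T^{1/3}$ and $t\in[T,2T]$. Suppose that $F$ has no zero with
\begin{equation}\label{badzero}
\beta>\frac12+\frac2{\log X},\qquad|t-\gamma|\le\frac{X^{3(\beta-1/2)}}{\log X}.
\end{equation}
Then, with $s=\frac12+it$,
\[
\log F(s)=\sum_{n\le X^2}\frac{b_F(n)v_X(n)}{n^s}+\sum_{|s-\rho|\le1/\log X}\log\big((s-\rho)\log X\big)+O(E),
\]
and $F$ has $O(E)$ zeros with $|t-\gamma|\le1/\log X$. Here
\[
E=\frac{\log T}{\log X}+\frac1{\log X}\bigg|\sum_{n\le X^3}\frac{b_F(n)w_X(n)\log n}{n^{s+4/\log X}}\bigg|,
\]
the weights $v_X,w_X\in[0,1]$ do not depend on $t$, and $v_X(n)=1$ for $n\le X$. For $X=3$ both conclusions hold with $E=\log T$, without any condition on the zeros.
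\end{lemma}

\begin{proposition}\label{propZ}
Let $F\in\mathcal S^\dagger$ satisfy \textup{(A1)}. Let $u$ be large, $u\le u_{\max}:=\log T/\log3$, and $X=T^{1/u}$. There is a set $\cG_F(u)\subset[T,2T]$ on which
\begin{equation}\label{approx}
\log F(\hf+it)=\cP_F(t;X)+Z(t)+O(u),\qquad Z(t)\le0,
\end{equation}
where, for every interval $J$ of length at most $1/\log X$ and every $\lambda\ge0$,
\begin{equation}\label{cartan}
\meas\{t\in J\cap\cG_F(u):|Z(t)|>\lambda u\}\ll e^{-c\lambda}/\log X.
\end{equation}
The complement of $\cG_F(u)$ has $\PP\ll e^{-cu}$ under \textup{(A3)}, $\PP^*\ll e^{-cu}$ under \textup{(A4)}, and $\PP^*\ll e^{-cu\log u}$ under RH. It is empty if $u=u_{\max}$.
\end{proposition}

\begin{proof}
The difference between the first sum in Lemma \ref{lemS} and $\cP_F(t;X)$ is, up to $O(1)$, a prime polynomial supported on $X^{1/\nu_0}<p\le X^2$. The normalized sum in $E$ is, up to $O(1)$, a prime polynomial with coefficients $\ll\epsilon_p\log p/\log X$. Both have $\mathfrak e_X\ll1$ by \eqref{eps}. Let $\cG_F(u)$ be the set where both are at most $u$ in modulus and \eqref{badzero} has no solution. For $u=u_{\max}$ take all of $[T,2T]$. Then \eqref{approx} holds with $Z$ the real part of the sum over zeros, since the imaginary part is $O(u)$.

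The two polynomials are handled by \eqref{tail}. If \eqref{badzero} has a solution with $i<(\beta-\frac12)\log X\le i+1$, then $t$ lies in one of $O(ue^{3i})$ translates of $\mathscr Z_F(\frac12+i/\log X)$. Translating $A$ preserves its length and norm. So (A4) bounds $\PP^*$ of these $t$ by $\sum_{i\ge2}ue^{3i-\kappa iu}\ll e^{-cu}$. The same argument with $A=1$ applies under (A3). Under RH there are no such $t$.

The zeros occurring in $Z(t)$ for some $t\in J\cap\cG_F(u)$ lie in two of the windows of Lemma \ref{lemS}. So their number $N$ is $O(u)$. By convexity, on $J\cap\cG_F(u)$,
\[
e^{|Z(t)|/2N}\le\frac1N\sum_\rho\max\big(1,(|t-\gamma|\log X)^{-1/2}\big).
\]
The right-hand side has integral $O(1/\log X)$ over $J$, which gives \eqref{cartan}.
\end{proof}

\begin{proposition}\label{propT}
Assume $\mathscr A^*$, let $u_0$ be a large constant, and put $D=Y-S$. For $v\ge2$,
\begin{equation}\label{Dboth}
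\PP^*(|D_j|>v)\ll e^{-c\sqrt v}.
\end{equation}
If $\cos\theta_j\ge0$, then
\begin{equation}\label{Dup}
\PP^*(D_j>v)\ll e^{-cv},\qquad\text{and under RH}\quad\PP^*(D_j>v)\ll e^{-cv\log v}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u=u_\ell\le u_{\max}$. If $\tau\le\ell$, then $\|S-P(t;X_\ell)\|\ll u^{3/5}$. By \eqref{tau} and Proposition \ref{propZ},
\[
D_j=Z\cos\theta_j+O(u)
\]
outside a set with $\PP^*\ll e^{-cu}$, or $\PP^*\ll e^{-cu\log u}$ under RH. For $u=u_{\max}$ this holds for all $t$, since $\|S\|\ll\log T$. Taking $u$ to be a small multiple of $v$, or $u=u_{\max}$, proves \eqref{Dup}.

Cut $[T,2T]$ into equal intervals $J$ of length between $1/(2\log X)$ and $1/\log X$. We have $\sup_J|A|^2\le|J|^{-1}\int_J|A|^2+2\int_J|AA'|$ and $\|A'\|\le\|A\|\log T$. Hence $\sum_J|J|\sup_J|A|^2\ll uT\|A\|^2$. With \eqref{cartan}, this bounds $\PP^*$ of $\cG_{F_j}(u)\cap\{|Z|>\lambda u\}$ by $O(ue^{-c\lambda})$. Take $\lambda=v/2u$, with $u\asymp\sqrt v$ if that is possible and $u=u_{\max}$ otherwise. This proves \eqref{Dboth}.
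\end{proof}

\section{\textbf{Proofs of results for Dirichlet polynomials}}\label{secD}

We prove Proposition \ref{propD}. All constants in this section are independent of $u_0$.

\subsection{Truncated exponentials}
Put $m_\ell=\lceil u_\ell^{4/5}\rceil$ and
\[
e_\ell(z)=\sum_{m\le m_\ell}\frac{(z\cdot P_\ell)^m}{m!}.
\]
The product of all the $e_\ell(z)$ has length $T^{O(u_0^{-1/5})}\le T^\delta$ if $u_*$ is large. If $\ell\ge\tau(t)$ and $\|z\|\le K+2$, Taylor's formula gives
\begin{equation}\label{taylor}
|e_\ell(z)e^{-z\cdot P_\ell}-1|\le e^{-m_\ell}.
\end{equation}
Let $\Omega=\{z:|\Re z_j|\le2K+1,\ |\Im z_j|\le3c_0\}$, where $c_0\le1/3$ is a small constant. Put $\LL_\ell=\max(1,\log\log X_\ell)$, so that $\LL\ll(\ell+1)\LL_\ell$.

\begin{lemma}\label{lemE}
If $\|z\|,\|z'\|\le K+1$ and $z+z'\in\Omega$, then
\[
\EX\prod_{i\ge\ell}e_i(z)e_i(z')=\exp\Big(\frac{\LL_\ell}4\sum_jn_j(z_j+z_j')^2+O\big(\|z\|^2+\|z'\|^2\big)\Big).
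\]
\end{lemma}

\begin{proof}
Let $y_p\in\RR^r$ be the contribution of the prime $p$ to $P$. It has mean zero, and $\|y_p\|\le\epsilon_p$. For $z\in\Omega$,
\[
\log\EX e^{z\cdot y_p}=\hf\EX(z\cdot y_p)^2+O(\|z\|^2\epsilon_p^3).
\]
This is Taylor's formula when $\epsilon_p$ is small. For the finitely many other primes, $\EX e^{z\cdot y_p}$ is within $\frac12$ of $\EX e^{\Re z\cdot y_p}\ge1$ once $c_0$ is small. So its logarithm is analytic and bounded on $\Omega$, and vanishes to second order at $0$. By (A1), (A2) and (S5),
\[
\sum_{p\le X_\ell}\EX(z\cdot y_p)^2=\frac{\LL_\ell}2\sum_jn_jz_j^2+O(\|z\|^2).
\]
This proves the lemma with exponentials in place of the $e_i$. With \eqref{eps} it also gives $|\EX e^{z\cdot P_i}|\asymp1$ on $\Omega$. By \eqref{gauss} we have $\EX\|P_i\|^m\le(C\sqrt m)^m$. So truncation changes $\EX e^{(z+z')\cdot P_i}$ by $O((\|z\|^2+\|z'\|^2)e^{-m_i})$. The blocks are independent, and the lemma follows.
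\end{proof}

Choose $\phi(x)=\frac1{2\pi}\int\hat\phi(y)e^{ixy}dy$ to be a probability density, positive on $[0,1]$, with $\hat\phi$ smooth and supported in $[-c_0,c_0]$. For $y\in\RR^r$ write $\hat\phi(y)=\prod_j\hat\phi(y_j)$.

\subsection{Proof of Proposition \ref{propD}(i)}
For $w\in\RR^r$ put
\[
A_\ell(t)=\frac1{(2\pi)^r}\int\hat\phi(y)e^{-iy\cdot w}\prod_{i\ge\ell}e_i(k/2+iy)\,dy.
\]
On $\{\tau=\ell\}$, \eqref{taylor} gives $A_\ell=e^{k\cdot S/2}\big(\prod_j\phi(S_j-w_j)+O(e^{-m_0})\big)$. Let $\mathcal B$ be the event $S\in w+[0,1]^r$, and put $\mathcal M=\LL^{-r/2}\exp(\frac12\sum k_j^2s_j^2)$. Then
\begin{equation}\label{major}
e^{k\cdot S}\one_{\mathcal B}\one_{\tau=\ell}\ll|A_\ell|^2,\qquad\|A_\ell\|^2\ll(\ell+1)^{r/2}\mathcal M.
\end{equation}
For the second bound, expand the square and apply Lemma \ref{lemE} with $z+z'=k+i(y-y')$. The Gaussian decay in $y-y'$ saves $\LL_\ell^{r/2}$. By \eqref{major} and \eqref{tau},
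\[
\EE[e^{k\cdot S}\one_{\mathcal B\cap\cE}]\ll\mathcal M\sum_\ell(\ell+1)^{r/2}\,\PP^*(\cE)^{1/2}\PP^*(\tau=\ell)^{1/2}\ll\PP^*(\cE)^{1/2}\mathcal M.
\]
Since $\mathcal Me^{-k\cdot W}\asymp k_1\cdots k_r\NN$, summing over boxes proves (i).

\subsection{Proof of Proposition \ref{propD}(ii)}
The relation $\NN\asymp\Phi(V)$ is immediate. Write $z=k+iy$, and consider the Dirichlet polynomial
\[
I(t)=\frac1{(2\pi)^r}\int\frac{\hat\phi(y)e^{-z\cdot W}}{z_1\cdots z_r}\prod_{\ell\ge0}e_\ell(z)\,dy.
\]
Its length is at most $T^{1/10}$, and $\|I\|\le(\log T)^{O(1)}$ by Lemma \ref{lemE}. Integrating termwise gives $\EE I=\EX I+O(T^{-1/2})$.

By Lemma \ref{lemE} with $z'=0$, we have $\EX\prod e_\ell(z)=\Psi(z)\exp(\frac12\sum z_j^2s_j^2)$ with $\Psi(z)=e^{O(\|z\|^2)}$ analytic. Hence $\hat\phi(y)\Psi(k+iy)=\Psi(k)+O(\|y\|)$ for all $y\in\RR^r$. Also $|z_j|\ge k_j$ and
\[
\frac1{2\pi}\int\exp(\hf z_j^2s_j^2-z_jW_j)\frac{dy_j}{z_j}=\Phi(V_j).
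\]
Therefore
\begin{equation}\label{EI}
\EE I=\Psi(k)\Phi(V)+O(\LL^{-1/2}\NN).
\end{equation}

We now compare $I$ with the integrand $I_0$ of \eqref{smooth}. Put
\[
\Pi_t(z)=e^{-z\cdot S}\prod_{\ell\ge0}e_\ell(z),\qquad\Xi(t)=\sup_{\|z\|\le K+2}|\Pi_t(z)-1|.
\]
The Fourier transform of $\psi_j$ is $1/z_j$. So $I_0$ is obtained from $I$ by replacing $\Pi_t$ with $1$. Since $\Pi_t(0)=1$, we can write $\Pi_t-1=\sum_jz_j\Pi_{t,j}$ with $\Pi_{t,j}(z)=\int_0^1\partial_j\Pi_t(\lambda z)\,d\lambda$. By Cauchy's estimates, each derivative of $\Pi_{t,j}$ is $O(\Xi)$ on $\|z\|\le K+1$. Put $\xi(x)=(1+x^2)^{-1}$. Integrating by parts, the inverse Fourier transform of $\hat\phi(y)\Pi_{t,j}(z)$ is $\ll\Xi\prod_i\xi(x_i)$. The factor $z_j$ cancels $1/z_j$, and each remaining $1/z_i$ is a convolution with $\psi_i$. Thus
\[
|I-I_0|\ll\Xi\,e^{k\cdot(S-W)}g(S-W),\qquad g(x)=\sum_j\xi(x_j)\prod_{i\ne j}(\xi*\psi_i)(x_i),
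\]
and $\|g\|_*\ll\|k\|/(k_1\cdots k_r)$. By \eqref{EI}, formula \eqref{smooth} follows once we prove
\begin{equation}\label{Xi}
\EE[\Xi\,e^{k\cdot S}\one_{\mathcal B}]\ll\mathcal M/u_0.
\end{equation}

On $\{\tau=0\}$ we have $\Xi\ll e^{-m_0}$ by \eqref{taylor}. On $\{\tau=\ell\}$ with $\ell\ge1$,
\[
\Xi\ll\Xi_\ell:=\prod_{i<\ell}\sum_{m\le m_i}\frac{(C\sum_j|P_{i,j}|)^m}{m!},
\]
where $P_{i,j}$ is the $j$th coordinate of $P_i$. Expand $\Xi_\ell|A_\ell|$ and use Minkowski's inequality. Each term is the modulus of a Dirichlet polynomial of length at most $T^\delta$. By Lemma \ref{lemC} with $X=X_i$, a product of $m\le m_i$ factors from block $i$ multiplies the norm by at most $(Cu_i)^{m/2}$. So $\EE[\Xi_\ell^2|A_\ell|^2]\ll e^{C\sqrt{u_\ell}}\|A_\ell\|^2$. By Cauchy--Schwarz, \eqref{major} and \eqref{tau}, the event $\tau=\ell$ contributes $\ll(\ell+1)^{r/2}e^{C\sqrt{u_\ell}-cu_\ell}\mathcal M$ to \eqref{Xi}. Summing over $\ell$ proves \eqref{Xi}.

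Finally, $\one_{S>W}=e^{k\cdot(S-W)}\prod_j\psi_j(S_j-W_j)$. We have $\|\psi_j\|_*\ll1/k_j$. Since $\psi_j$ has total variation $2$, we also have $\|\phi*\psi_j-\psi_j\|_*\ll1$. So by (i), removing the smoothing in \eqref{smooth} costs $O(\|k\|\NN)$. This proves \eqref{sharp}.\qed

\section{\textbf{Proofs of Theorems \ref{thmA}, \ref{thmC}, \ref{thmD} and \ref{thmM}}}\label{secP}

Put $W_j=V_j\sqrt{n_j\LL/2}$. In Theorems \ref{thmA} and \ref{thmC} we may assume that all $V_j\ge0$. Indeed, if $V_j<0$, write $\one_{Y_j>W_j}=1-\one_{-Y_j\ge|W_j|}$ and expand. Each term is a limit of probabilities of the same kind, with nonnegative levels, for a subtuple in which some $\theta_j$ are replaced by $\theta_j+\pi$. Its Gaussian main term is $O(\Phi(V))$. If $V_j<-a\LL^{1/6}$, first bound $\mu_T(V)$ from below by raising $V_j$ to $-a\LL^{1/6}$, and from above by deleting the $j$th condition.

Define $V'$ by $W_j=V_j's_j$, and put $k_j=(1+V_j')/s_j\asymp(1+V_j)/\sqrt\LL$. Then
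\begin{equation}\label{renorm}
\Phi(V')=\Phi(V)\exp\big(O(\|k\|^2\log u_0)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $K=1$ and $u_0=C_1(\|V\|^2+\log\LL)$. Choose $C_1$ so large that each bound $e^{-cu_0}$ below is $O(\Phi(V)/\LL)$, and then $a$ so that $u_0\|k\|$ is small. Write $P=P(t;X_0)$. By \eqref{tau}, $P=S$ outside a set of measure $O(e^{-cu_0})$. So \eqref{sharp} and \eqref{renorm} give
\[
\PP(P>W)=(1+O(u_0\|k\|))\Phi(V).
\]

Cut $[T,2T]$ into equal intervals $J$ of length between $1/(2\log X_0)$ and $1/\log X_0$. Call $J$ \emph{regular} if $\int_J\|P'\|\,dt\le u_0$. By H\"older's inequality, \eqref{mv} and \eqref{gauss}, with $m$ a small multiple of $u_0$, the other intervals have total probability at most
\[
u_0^{-2m}\,\EE\|P'/\log X_0\|^{2m}\ll e^{-cu_0}.
\]
Let $\cG$ be the part of $\bigcap_j\cG_{F_j}(u_0)$ that lies in regular intervals. Then $\PP(\cG^c)\ll e^{-cu_0}$.

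For $\lambda\ge1$ let $\Delta_\lambda$ be the set of $x\in\RR^r$ with all $x_j>W_j-\lambda u_0$ and some $x_j\le W_j+\lambda u_0$. Proposition \ref{propD}(i) gives
\[
\PP(P\in\Delta_\lambda)\ll\lambda u_0\|k\|e^{r\lambda u_0\|k\|}\Phi(V)+e^{-cu_0}.
\]
Suppose that $t\in J\cap\cG$, that exactly one of $Y>W$ and $P>W$ holds, and that $\lambda-1\le\|Y-P\|/u_0<\lambda$ with $\lambda$ an integer. Then $P(t)\in\Delta_\lambda$. As $J$ is regular, $P\in\Delta_{\lambda+1}$ on the whole of $J$. By \eqref{approx} and \eqref{cartan}, such $t$ fill a proportion $O(e^{-c\lambda})$ of $J$. Hence
\[
|\mu_T(V)-\PP(P>W)|\ll e^{-cu_0}+\sum_{\lambda\ge1}e^{-c\lambda}\,\PP(P\in\Delta_{\lambda+1})\ll u_0\|k\|\Phi(V).\qedhere
\]
\end{proof}

From now on we assume $\mathscr A^*$, and $u_0$ is a large constant. For $w\in\ZZ^r$ let $\mathcal B_w$ be the event $S-W\in w+(0,1]^r$. By Proposition \ref{propD}(i),
\begin{equation}\label{box}
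\PP(\mathcal B_w\cap\cE)\ll\PP^*(\cE)^{1/2}\,\NN\prod_jk_je^{-k_jw_j}.
\end{equation}

\begin{lemma}\label{lemU}
Suppose all $\cos\theta_j\ge0$. For every $W\in\RR^r$, every $\cE$, and every $k>0$ with $\|k\|$ sufficiently small,
\[
\PP(\{Y>W\}\cap\cE)\ll\PP^*(\cE)^{1/4}\NN.
\]
Under RH this holds for all $k\in(0,K]^r$.
\end{lemma}

\begin{proof}
On $\mathcal B_w\cap\{Y>W\}$ we have $D_j>|w_j|-1$ whenever $w_j<0$. The value of $\PP^*$ on an intersection is at most any weighted geometric mean of its values on the individual sets. So \eqref{box} and \eqref{Dup} give
\begin{equation}\label{prod}
\PP(\mathcal B_w\cap\{Y>W\}\cap\cE)\ll\PP^*(\cE)^{1/4}\NN\prod_jk_j\omega_j(w_j).
\end{equation}
Here $\omega_j(x)=e^{-k_jx}$ for $x\ge0$, and $\omega_j(x)=e^{k_j|x|-c|x|}$ for $x<0$. Under RH, $c|x|$ may be replaced by $c|x|\log|x|$. In either case
\begin{equation}\label{omega}
\sum_{x\ge0}\omega_j(x)\ll1/k_j,\qquad\sum_{x<0}\omega_j(x)\ll1.
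\end{equation}
Now sum over $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{sharp} and \eqref{renorm}, it suffices to show that the symmetric difference of $\{S>W\}$ and $\{Y>W\}$ has probability $O(\|k\|\NN)$.

If $S>W$ holds and $Y>W$ fails, then $t\in\mathcal B_w$ with $w\ge0$, and $|D_j|>w_j$ for some $j$. By \eqref{box} and \eqref{Dboth}, the probability of this is
\[
\ll\NN k_1\cdots k_r\sum_j\sum_{w\ge0}e^{-k\cdot w-c\sqrt{w_j}}\ll\|k\|\NN.
\]

Suppose instead that $Y>W$ holds and $S>W$ fails, so that $t\in\mathcal B_w$ with some $w_j<0$. Let $\mathcal I=\{j:\cos\theta_j<0\}$, and let $\cE_0$ be the event that $D_j>\LL^{2/3}$ for some $j\in\mathcal I$. By \eqref{Dboth}, the bound \eqref{prod} remains true with $\cE=\cE_0^c$ if, for $j\in\mathcal I$ and $x<0$, we take
\[
\omega_j(x)=e^{k_j|x|-c\sqrt{|x|}}\,\one_{|x|\le\LL^{2/3}+1}.
\]
For these $j$ we have $k_j\ll a\LL^{-1/3}$, so \eqref{omega} still holds when $a$ is small. Summing over the $w$ with a negative coordinate gives $O(\|k\|\NN)$.

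Finally $\PP^*(\cE_0)\ll\exp(-c\LL^{1/3})$. Lemma \ref{lemU}, applied to the subtuple $j\notin\mathcal I$, gives
\[
\PP(\{Y>W\}\cap\cE_0)\ll\exp(-c\LL^{1/3})\prod_{j\notin\mathcal I}\Phi(V_j).
\]
This is also clear if the subtuple is empty. Since $\prod_{j\in\mathcal I}\Phi(V_j)\gg\exp(-ra^2\LL^{1/3})$, the bound is $O(\Phi(V)/\LL)$ for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The upper bound is Lemma \ref{lemU}, after enlarging $K$ so that $\|k\|\le K$. For the lower bound, take $u_0$ so large that \eqref{smooth} is $\gg\NN$. Let $R$ be a large constant. Outside $\prod_j[-R,R/k_j]$, the function $\prod_j\phi*\psi_j$ has $\|\cdot\|_*\ll(Rk_1\cdots k_r)^{-1}$. So by Proposition \ref{propD}(i) and \eqref{Dboth}, the mean \eqref{smooth} is still $\gg\NN$ after we restrict it to
\[
-R\le S_j-W_j\le R/k_j\quad(1\le j\le r),\qquad\|D\|<R.
\]
On this set the integrand is at most $e^{rR}$, and $Y_j>W_j-2R$ for all $j$. Now replace each $W_j$ by $W_j+2R$, which changes $\Phi(V)$ by a bounded factor.
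\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
Here $k$ is a scalar, and the moment equals $\int2ke^{2kx}\PP(\min_jY_j>x)\,dx$. The range $x<0$ contributes at most $1$. On $0\le x\le C_2k\LL$, Theorem \ref{thmD} gives the lower bound for the integrand. Theorem \ref{thmC} gives the upper bound for small $k$, and Theorem \ref{thmD} gives it under RH. If $C_2>2/h$, then
\[
\int_0^{C_2k\LL}\frac{\exp(2kx-hx^2/\LL)}{(1+x/\sqrt\LL)^r}\,dx\asymp\frac{(\log T)^{k^2/h}}{\LL^{(r-1)/2}}.
\]
For $x>C_2k\LL$, Lemma \ref{lemU} with all $k_j=3k$ gives $\PP(\min_jY_j>x)\ll(\log T)^{Ck^2}e^{-3kx}$. This range contributes $O(1)$ once $C_2\ge C$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thmW}}}\label{secW}

Let $F$ be one of the functions of Theorem \ref{thmI}. Write $a(n)=a_F(n)$, so that $|a(n)|\le d(n)n^{7/64}$, and put $\alpha=1/\log T$. Let
\[
\mathcal D(s)=\sum_n\frac{|a(n)|^2}{n^s},\qquad Z_z(h,l)=\sum_{hm=ln}\frac{a(m)\overline{a(n)}}{(mn)^{1/2+z}}.
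\]
By Rankin--Selberg theory, $\mathcal D$ continues to $\s\ge\frac34$ with polynomial growth and a single simple pole at $1$. The quotient $Z_z(h,l)/\mathcal D(1+2z)$ is a product over $p\mid hl$, and is $O((hl)^C)$ for $\Re z\ge-\frac18$. Fix a smooth $w\ge0$, compactly supported in $(0,\infty)$, with $w=1$ on $[\frac14,5]$.

\begin{lemma}\label{lemTw}
For coprime $h,l$ with $hl\le T^{1/2}$,
\begin{multline*}
\int w(t/T)|F(\hf+\alpha+it)|^2(h/l)^{-it}dt\\
=\int w(t/T)\big(Z_\alpha(h,l)+\varrho(t)Z_{-\alpha}(h,l)\big)dt+O\big((hl)^CT^{1-c}\big),
\end{multline*}
where $\varrho(t)=|\gamma(\frac12-\alpha+it)/\gamma(\frac12+\alpha+it)|^2\ll1$.
\end{lemma}

\begin{proof}
This is standard. By the approximate functional equation, $|F(\frac12+\alpha+it)|^2$ equals $\Sigma_\alpha+\varrho(t)\Sigma_{-\alpha}$, with a negligible error if $F=\zeta$. Here, with $\bar\gamma(s)=\overline{\gamma(\bar s)}$,
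\[
\Sigma_\alpha=\sum_{m,n}\frac{a(m)\overline{a(n)}}{(mn)^{1/2+\alpha}}\Big(\frac mn\Big)^{-it}\frac1{2\pi i}\int_{(1)}\frac{\gamma(\frac12+\alpha+z+it)\bar\gamma(\frac12+\alpha+z-it)}{|\gamma(\frac12+\alpha+it)|^2}\frac{e^{z^2}dz}{(mn)^zz}.
\]
In degree two, the terms with $hm\ne ln$ contribute $O((hl)^{1/2+\varepsilon}T^{1/2+7/64+\varepsilon})$ to the integral, by Andersen and Thorner \cite[Proposition 3.4]{AT}. In degree one they are negligible by repeated integration by parts, as in \cite{Yo}, because $mn\le T^{1+\varepsilon}$ and $|\log(hm/ln)|\gg(hlmn)^{-1/2}$. For the terms with $hm=ln$, move the contour to $\Re z=-\frac1{10}$. The poles at $z=0$ give the main terms. The residues at $z=-\alpha$ in $\Sigma_\alpha$ and at $z=\alpha$ in $\varrho\Sigma_{-\alpha}$ cancel. The new contour contributes $O((hl)^CT^{1-c})$.
\end{proof}

Let $N=T^\eta$, with $\eta>0$ small. Choose $\varpi$ supported in $[-1,1]$, with $0\le\varpi\le1$ and $\varpi=1$ on $[-\frac12,\frac12]$, such that $\varpi(x)=\int\hat\varpi(\xi)e^{-i\xi x}d\xi$ with $\hat\varpi(\xi)\ll\exp(-|\xi|^{3/4})$. A cutoff in a suitable Gevrey class will do. Write $1/F(s)=\sum\mu_F(n)n^{-s}$, and put
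\[
M(s)=\sum_n\mu_F(n)\,\varpi\Big(\frac{\log n}{\log N}\Big)n^{-s}.
\]

\begin{lemma}\label{lemMo}
For every $A$ of length at most $N$,
\[
\int w(t/T)\,|FM(\hf+\alpha+it)|^2|A(t)|^2dt\ll T\|A\|^2.
\]
\end{lemma}

\begin{proof}
Put $B(t)=M(\frac12+\alpha+it)A(t)$. Let $F_T(s)$ be the random Euler product over $p\le T$, and let $\mathcal D_T$ be the corresponding partial product of $\mathcal D$. For $h,l\le T$,
\[
Z_{\pm\alpha}(h,l)=\frac{\mathcal D(1\pm2\alpha)}{\mathcal D_T(1\pm2\alpha)}\,\EX\big[|F_T(\hf\pm\alpha)|^2\cX(h/l)\big].
\]
The ratio is $O(1)$, since $\mathcal D_T(1\pm2\alpha)\gg\log T$ by (A1). Expand $|B|^2$ and apply Lemma \ref{lemTw}. The error is $O(T\|A\|^2)$ if $\eta$ is small. It remains to prove $\|F_T(\frac12\pm\alpha)B\|\ll\|A\|$, where $\|\cdot\|$ is the $L^2$ norm in the random model.

We have $M(s)=\int\hat\varpi(\xi)F_T(s+i\xi/\log N)^{-1}d\xi$ in the model. Put $\lambda=2+|\xi|$. Then
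\[
\frac{F_T(\frac12\pm\alpha)}{F_T(\frac12+\alpha+i\xi/\log N)}=\exp\big(\cC+O(1)\big),
\]
where $\cC$ is a prime polynomial on $p\le T$ with coefficients $\ll\epsilon_p\min(1,\lambda\log p/\log T)$. Take $X=T^{1/\sqrt\lambda}$ and group the primes according to $\log p\asymp2^{-i}\log T$. By \eqref{eps},
\[
\mathfrak e_X(\cC)\ll\sum_{i\ge0}\min(1,\lambda2^{-i})^2\max(1,2^i/\sqrt\lambda)\ll\sqrt\lambda.
\]
Lemma \ref{lemC} now gives
\[
\|e^{\cC}A\|\le\sum_{m\ge0}\frac{(C\sqrt\lambda\,(m+\sqrt\lambda))^{m/2}}{m!}\|A\|\ll e^{C'\sqrt\lambda}\|A\|.
\]
This is integrable against $|\hat\varpi(\xi)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
Put $\delta=\eta/20$, let $A=\sum a(q)q^{-it}$ have length at most $T^\delta$, and let $\frac12+\alpha\le x\le2$. Consider
\[
f(s)=\frac{s-1}{s+1}\big(FM(s)-1\big)\sum_q\frac{a(q)}{q^{s-x}}\cdot\frac1{\sqrt\pi}\int_{T/3}^{4T}e^{(s-iv)^2}dv.
\]
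For $\frac12\le\s\le3$ the last factor is bounded. It is $1+o(1)$ for $t\in[T/2-1,3T+1]$, and is $O(e^{-T-|t|})$ for $t\notin[T/4,5T]$. On the line $\Re s=\s$, the sum over $q$ has norm at most $T^{\delta|\s-x|}\|A\|$. By Lemma \ref{lemMo}, and since $FM-1\ll N^{-1/2}$ on $\s=3$,
\[
\int|f(\hf+\alpha+it)|^2dt\ll T^{1+2\delta(x-1/2)}\|A\|^2,\qquad\int|f(3+it)|^2dt\ll T^{1+5\delta-\eta}\|A\|^2.
\]
The convexity theorem for mean values \cite[\S7.8]{Ti} gives, with $\kappa=\eta/5$,
\begin{equation}\label{moll}
\int_{T/2-1}^{3T+1}|FM(x+it)-1|^2|A(t)|^2dt\ll T^{1-\kappa(x-1/2)}\|A\|^2.
\end{equation}

For $\s<\frac12+2\alpha$, (A4) follows from the mean value theorem. Otherwise let $t\in\mathscr Z_F(\s)$, with associated zero $\rho$. Subharmonicity on the disc of radius $\alpha$ about $\rho$ gives
\[
1\le\frac1{\pi\alpha^2}\int_{\s-\alpha}^2\int_{-2\alpha}^{2\alpha}|FM(x+it+iy)-1|^2\,dy\,dx.
\]
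Multiply by $|A(t)|^2$, integrate over $t$, and apply \eqref{moll} to the translates of $A$. The result is
\[
\int_{\mathscr Z_F(\s)}|A|^2dt\ll\frac{\|A\|^2}\alpha\int_{\s-\alpha}^2T^{1-\kappa(x-1/2)}dx\ll T^{1-\kappa(\s-1/2)}\|A\|^2.\qedhere
\]
\end{proof}

\section{\textbf{Proof of Theorem \ref{thmB}}}\label{secX}

We take $F=\zeta H$, where $H$ has very small coefficients at the primes but is large wherever $\zeta$ is large. The symmetric form of $H$ resembles Gonek's finite Euler product model \cite{Go}. The idea of replacing an integral by a sum over primes also occurs in Seip's work on Helson zeta functions \cite{Sp}.

Put $\eta=(1-\Theta)/4\le\frac18$, $\s_1=\frac12+\eta$ and $\Sigma=\{s:|\s-\frac12|\le\eta\}$. Write $f^*(s)=\overline{f(1-\bar s)}$ and $\mathsf l(s)=\log(3+|t|)$. The function
\[
R(z)=-\frac{\zeta'}\zeta(1+z)-\frac1z
\]
is holomorphic for $\Re z>-4\eta$. The usual partial fraction formula for $\zeta'/\zeta$ gives
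\begin{equation}\label{Rbound}
R(z),\ R'(z)\ll\log(3+|z|)\qquad(\Re z\ge-2\eta).
\end{equation}

\subsection{A function that detects large prime sums}
For $n\ge n_0$, with $n_0$ large, put $T_n=2^n$, $L_n=\log\log T_n$ and $N_n=T_n^{1/(8L_n)}$. Let $\mathcal Q_n(s)=\sum_{p\le N_n}p^{-s}$ and $x_n=(s-\frac12)/(iT_n)$. Define
\[
B(s)=\sum_{n\ge n_0}x_n^4e^{-x_n^2}B_n(s),\qquad B_n(s)=\sum_{0\le m\le L_n}\frac1{m!}\Big(\frac{\mathcal Q_n(s)\mathcal Q_n(1-s)}{4L_n}\Big)^m.
\]
For $0\le\s\le1$ we have $B_n\ll T_n^{1/4}$. So $B$ is holomorphic there, $B\ll1+|t|$, and $B^*=B$. On the critical line every term is nonnegative. We claim that
\begin{equation}\label{Bmean}
\EE|B(\s+it)|\ll T^{\s-1/2}\qquad(\hf\le\s\le1).
\end{equation}
The terms with $T_n>T^2$ contribute $\ll\sum(T/T_n)^4T_n^{1/4}\ll1$. For the others, use Cauchy--Schwarz and the bound $\EE|\sum_{p\le X}c_pp^{-it}|^{2m}\ll m!(\sum|c_p|^2)^m$, valid for $X^m\le T$ \cite[Lemma 3.6]{IL}. This gives
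\[
\EE|B_n(\s+it)|\ll\sum_{m\le L_n}2^{-m}N_n^{m(\s-1/2)}\ll T^{\s-1/2}.
\]
Since $\sum_n\sup_{t\in[T,2T]}|x_n^4e^{-x_n^2}|\ll1$, \eqref{Bmean} follows.

\subsection{Construction of $H$}
Fix an integer $d\ge5/\eta$, let $Q$ be large, and put
\[
\gamma(s)=Q^s\Gamma(s)^{2d},\qquad\Upsilon(s)=Q^{1/2-s}\Big(\frac{\Gamma(1-s)}{\Gamma(s)}\Big)^d.
\]
Thus $\Upsilon(s)^2=\gamma(1-s)/\gamma(s)$ and $\Upsilon^*=1/\Upsilon$. Let $\mathcal K$ be the set of continuous functions $g$ on $\Sigma$, holomorphic in the interior, such that
\[
|g(s)|\le\mathsf l(s),\qquad|g(s)-g(s')|\le\mathsf l(s)|s-s'|^{1/2}\quad(|s-s'|\le1).
\]
This set is convex, and it is compact for locally uniform convergence on $\Sigma$. For $g\in\mathcal K$ define
\[
U=\Upsilon\,e^{(g^*-g)/2},\qquad G=1+BU+U^2.
\]
By Stirling's formula, $U\ll Q^{-\eta}(1+|t|)^{-9}$ on the line $\s=\s_1$. So $f=\log G$ is defined on that line. Both $|f|$ and its local H\"older-$\frac12$ seminorm are $\ll Q^{-\eta/2}(1+|t|)^{-3}$, uniformly in $g$ and $Q$.

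For $\s\ge1-\s_1$ and $\s\ne\s_1$, put
\begin{equation}\label{Jdef}
J(s)=\frac1{2\pi i}\int_{(\s_1)}f(w)\Big(\frac1{s-w}+R(s-w)\Big)dw.
\end{equation}
Let $J_-$ and $J_+$ be its restrictions to $\s<\s_1$ and $\s>\s_1$. By the Plemelj--Privalov theorem \cite[Chapter 2]{Mu}, the Cauchy integral in \eqref{Jdef} extends from each side to the line $\s=\s_1$. Its supremum and its H\"older-$\frac12$ seminorm are $O(Q^{-\eta/2})$, and
\begin{equation}\label{jump}
J_+-J_-=f\qquad\text{on }\s=\s_1.
\end{equation}
The part of \eqref{Jdef} involving $R$ is continuous across this line. By \eqref{Rbound}, that part and its derivative are $O(Q^{-\eta/2}\mathsf l(s))$ on $\Sigma$. Hence $J_-\in\mathcal K$ once $Q$ is large.

The map $g\mapsto J_-$ is continuous. Indeed, dominated convergence gives pointwise convergence in the interior, and compactness of $\mathcal K$ makes it locally uniform on $\Sigma$. By the Schauder--Tychonoff theorem there is $g\in\mathcal K$ with $J_-=g$. We fix this $g$ and define
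\[
H=e^gG\ \text{ on }\Sigma,\qquad H=e^{J_+}\ \text{ on }\s\ge\s_1.
\]
By \eqref{jump} the two definitions agree on $\s=\s_1$. So $H$ is holomorphic for $\s>1-\s_1$, by Morera's theorem, and it has polynomial growth there. From $U^*=1/U$ and $B^*=B$ we get $G^*=U^{-2}G$, and therefore
\[
H^*=e^{g^*}U^{-2}G=\Upsilon^{-2}H\qquad\text{on }\Sigma.
\]
This is (S3) with the factor $\gamma$. As $\Upsilon$ is holomorphic for $\s<1$, it continues $H$ to an entire function of finite order.

For $\s>\s_1$, the kernel in \eqref{Jdef} is $\sum\Lambda(n)n^{-1-s+w}$. Hence
\[
\log H(s)=\sum_n\frac{b_H(n)}{n^s},\qquad b_H(n)=\frac{\Lambda(n)}n\cdot\frac1{2\pi i}\int_{(\s_1)}f(w)n^w\,dw\ll\Lambda(n)n^{\eta-1/2}.
\]
So $F=\zeta H$ has an Euler product with $b_F(p^\nu)=1/\nu+O(p^{-\nu/3})$. It satisfies (S1)--(S5), and (A1) with $n_F=1$. The bound $b_F(p^\nu)\ll1/\nu$ also gives $a_F(n)\ll n^\varepsilon$.

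\subsection{The density estimate}
Let $\frac12\le\s\le\s_1$ and $t\in[T,2T]$. We have
\[
|g(s)-g(1-\bar s)|\le(4/\eta)(\s-\hf)\log(4+t),
\]
by Cauchy's estimate if $\s-\frac12\le\eta/2$, and trivially otherwise. Also $\Upsilon\ll T^{-2d(\s-1/2)}$. So $U\ll T^{-2(\s-1/2)}$, and \eqref{Bmean} gives
\[
\int_T^{2T}\log|G(\s+it)|\,dt\le\int_T^{2T}(|BU|+|U|^2)\,dt\ll T^{1-(\s-1/2)}.
\]
The function $H$ has no zeros for $\s\ge\s_1$. On horizontal segments, $\arg G=\arg H-\Im g\ll\log T$, by the usual application of Jensen's formula to $H$. Let $N(x)$ count the zeros of $H$ with $\beta\ge x$ and $T<\gamma\le2T$. Littlewood's lemma \cite[\S9.9]{Ti} gives
\[
\int_\s^{\s_1}N(x)\,dx\ll T^{1-(\s-1/2)}+\log T.
\]
Thus $N(\s)\ll T^{1-(\s-1/2)}\log T$ for $\s\ge\frac12+1/\log T$. For smaller $\s$ this is the trivial bound. Summing dyadically, $H$ satisfies (A3). So does $\zeta$, by \cite{Se}, and hence so does $F$.

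\subsection{The tail}
Put $\varsigma=\sqrt{\LL/2}$ and $m=\lceil V^2\rceil$, where $\log\LL\le V\le a\sqrt\LL$. We call a set \emph{negligible} if its probability is $O(e^{-V^2})$. On the critical line $|U|=1$, so
\begin{equation}\label{Hlow}
|H|=e^{\Re g}\,|B+2\Re U|\ge e^{-|g|}(B-2).
\end{equation}

We first bound $g$. Put $X=(\log T)^{1/\eta}$. Perron's formula with the kernel $X^w/(w(w+1))$, shifted to $\Re w=-\eta$, and \eqref{Rbound} give
\[
-\frac{\zeta'}\zeta(1-\eta+iv)=\sum_{p\le X}\Big(1-\frac pX\Big)\frac{\log p}{p^{1-\eta+iv}}+O(1)\qquad(T/2\le v\le3T).
\]
Insert this in \eqref{Jdef}, where the range $|\Im w|>T/2$ contributes $O(1)$. We find that $g(\frac12+it)$ is, up to $O(1)$, a prime polynomial on $p\le X$ with $\sum|c(p,1)|^2\ll1$. By \eqref{gauss} and \eqref{mv}, the set where $|g(\frac12+it)|>V^2/200$ is negligible.

Next let $\cE$ be the event $\log|\zeta(\frac12+it)|>V\varsigma-V^2/100$. Apply Proposition \ref{propZ} with $u=C_3V^2$, where $C_3$ is large. If $a$ is small, then
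\[
\Re\cP_\zeta(t;T^{1/u})\ge\tfrac34V\varsigma
\]
on $\cE$, apart from a negligible set. Choose $n$ with $T_n\le T<2T_n$. The difference $\cP_\zeta(t;T^{1/u})-\mathcal Q_n(\frac12+it)$ is a prime polynomial with $\sum|c(p,\nu)|^2\ll\log\LL$, and its $m$th power has length at most $T^{1/3}$. By \eqref{gauss}, it exceeds $V\varsigma/4$ in modulus only on a negligible set.

So on $\cE$, apart from a negligible set, $|\mathcal Q_n(\frac12+it)|^2/4L_n\ge V^2/32$. Keep only the term of $B_n$ with index $\lfloor V^2/32\rfloor$. Since $x_n^4e^{-x_n^2}\gg1$, Stirling's formula gives $B-2\ge e^{V^2/40}$. By \eqref{Hlow} we get $\log|H|\ge V^2/50$, and so $\log|F|>V\varsigma$.

Put $\Delta=V^2/(100\varsigma)\le V/2$. Theorem \ref{thmI} for $\zeta$ now gives
\[
\mu_T(V)\ge\PP(\cE)-O(e^{-V^2})=\big(1+O(V/\sqrt\LL)\big)\Phi(V-\Delta)-O(e^{-V^2}).
\]
We have $\Phi(V-\Delta)\ge e^{\Delta V/2}\Phi(V)$, because $-\Phi'(x)/\Phi(x)\ge x$. Also $\Delta V\asymp V^3/\sqrt\LL$ and $e^{-V^2}\ll\Phi(V)/\LL$. Theorem \ref{thmB} follows on decreasing $a$.\qed

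\section{\textbf{Concluding remarks}}\label{secF}

\subsection{Small values}
Theorem \ref{thmC} does not reach the conjectured range when $\cos\theta_j<0$, for instance for the lower tail of $\log|F|$. There we obtain only $V_j\le a\LL^{1/6}$. The loss comes from the exponent $\sqrt v$ in \eqref{Dboth}. A cluster of $m$ zeros can lower $\log|F|$ by $v$ on an interval of length about $e^{-v/m}/\log T$, and our bound for the frequency of such clusters is only $e^{-cm}$. We do not know how to remove this restriction for automorphic $L$-functions, even under RH.

\subsection{Larger levels and higher degree}
For $V_j\asymp\sqrt\LL$ we obtain only the order of magnitude. An asymptotic formula there should involve the constants of the moment conjectures \cite{Ra}. For cuspidal $L$-functions of degree at least three we have (A4) only under RH, since no analogue of Lemma \ref{lemTw} is available to us.

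\end{document}
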